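\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,mathtools}
\usepackage{enumitem}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\Nb}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\Oc}{\mathcal O}
\newcommand{\PV}{\mathrm{PV}}
\newcommand{\fconv}{\mathrm{Conv}(\R^n)}
\newcommand{\fconvf}{\mathrm{Conv}(\R^n;\R)}
\newcommand{\fconvl}{\mathrm{Conv}^*_{\mathrm{cd}}(\R^n)}
\newcommand{\fconvLip}{\mathrm{Conv}_{\mathrm{Lip}}(\R^n;\R)}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\relint}{relint}
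\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\epi}{epi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title{Maximal extensions of continuous valuations\\ on convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The extension problem for continuous valuations on convex functions is studied with no invariance or polynomiality assumption. Every continuous valuation on Lipschitz convex functions is shown to extend to all finite convex functions. Knoerr and Ulivelli had proved this for polynomial valuations. More generally, all pairs $f,g$ of extended real-valued convex functions are determined for which every continuous valuation that extends to $g$ also extends to $f$. The answer involves only domains and boundary values. For polynomial valuations with values in a sequentially complete locally convex space, the maximal domain of extension is computed exactly.

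\bigskip
\noindent{\bf 2020 AMS subject classification:} 52B45, 26B25, 52A20\\
{\bf Keywords:} convex function, valuation, continuous extension, epi-convergence, recession cone
\end{abstract}

\section{Introduction}

A map $Z$ from a family $\mathcal F$ of extended real-valued functions to an abelian group is a \emph{valuation} if
\[
Z(f\vee g)+Z(f\wedge g)=Z(f)+Z(g)
\]
whenever $f$, $g$, their maximum $f\vee g$ and their minimum $f\wedge g$ all lie in $\mathcal F$. The families considered here are subsets of the space $\fconv$ of proper, lower semi-continuous, convex functions $\R^n\to\R\cup\{\infty\}$, with the metrizable topology of epi-convergence. Two basic examples are the space $\fconvf$ of finite convex functions and its dense subspace $\fconvLip$ of Lipschitz functions. On these, epi-convergence is locally uniform convergence. Results about valuations are sensitive to the choice of $\mathcal F$, so one would like to know when a continuous valuation extends to a larger family.

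The known answers require a condition on the behaviour of $Z$ under the addition of affine functions $\ell$. For valuations with $Z(f+\ell)=Z(f)$, Colesanti, Ludwig, and Mussnig \cite{CLM} showed that only the constant ones are continuous on all of $\fconv$. Knoerr \cite{K21} introduced a support for these valuations and related it to the extension problem, and the $n$-homogeneous case was treated in \cite{KU1}. The most general result is due to Knoerr and Ulivelli \cite{KU}. It concerns \emph{polynomial} valuations, for which the maps $\ell\mapsto Z(f+\ell)$ are polynomials of degree at most some fixed $d$. They prove that a continuous real-valued polynomial valuation has compact support, and deduce that it extends from $\fconvLip$ to $\fconvf$ \cite[Theorem 1.1]{KU}. The polynomial theory has since been developed further, see \cite{HK,K25,K26}, but we know of no general extension theorem outside of it.

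Our first result is that the polynomiality assumption can be dropped.

\begin{theorem}\label{thm:Lip}
Every continuous valuation $Z:\fconvLip\to\R$ has a unique extension to a continuous valuation on $\fconvf$.
\end{theorem}

In this generality there is no homogeneous decomposition, there are no Goodey--Weil distributions, and the compactness of the support fails. For instance, the continuous valuation $f\mapsto\int_{\R^n}e^{-|x|^2}\arctan f(x)\,dx$ is not determined by the restriction of $f$ to any compact set. The proof therefore takes a different route from \cite{KU}.

\subsection{Main results}

Let $\K^N$ be the space of convex bodies (non-empty compact convex sets) in $\R^N$. We write $h_A$ for the support function of a set $A$, and $I_A$ for the function equal to $0$ on $A$ and to $\infty$ elsewhere. Following \cite{KU}, we start from the family
\[
\fconvl\coloneqq\{h_K(\cdot,-1):K\in\K^{n+1}\}\subset\fconvLip,
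\]
which is dense in $\fconv$. Throughout, $G$ is a sequentially complete Hausdorff abelian topological group.

\begin{definition}\label{def:D}
Let $Z:\fconvl\to G$ be a continuous valuation. Its \emph{maximal domain} $\D(Z)$ is the set of all $f\in\fconv$ such that $Z(\varphi_j)$ converges for every sequence $(\varphi_j)_j$ in $\fconvl$ that epi-converges to $f$.
\end{definition}

The limits define a continuous valuation $\hat Z$ on $\D(Z)$, and every continuous extension of $Z$ is a restriction of $\hat Z$ (Lemma \ref{lem:max}). So the extension problem asks for a description of $\D(Z)$. Our main theorem determines all implications ``$g\in\D(Z)\Rightarrow f\in\D(Z)$'' that hold for every $Z$. In its statement,
\[
\rho_f(v)\coloneqq\lim_{t\to\infty}\frac{f(x+tv)-f(x)}{t},\qquad x\in\dom f=\{f<\infty\},
\]
is the recession function of $f$, and boundaries are taken in $\R^n$.

\begin{theorem}\label{thm:main}
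Let $f,g\in\fconv$ and $O=\cl\dom f$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item For every $G$ and every continuous valuation $Z:\fconvl\to G$, if $g\in\D(Z)$, then $f\in\D(Z)$.
\item The same holds for every continuous valuation $Z:\fconvl\to\R$.
\item We have $\dom g\subset O$, $\;g\le f$ on $\partial O$, and $\rho_g(v)\le\rho_f(v)$ for every $v$ that is parallel to some hyperplane disjoint from $O$.
\end{enumerate}
\end{theorem}

The domains need not have interior points. If $O$ is bounded, the condition on recession functions holds automatically. In that case, whether $Z$ extends to $f$ depends only on $O$ and on the boundary values $f|_{\partial O}$. The boundary values do matter: if $O$ is a half-space with $0\in\partial O$, then the valuation $\varphi\mapsto\min(\varphi(0),0)$ extends to $I_O$ but not to $I_O-1$.

For $O=\R^n$, condition (iii) is empty. For general $O$, it holds for $g=\ell+I_O$, where $\ell$ is any affine minorant of $f$. This gives the following statement, which contains Theorem \ref{thm:Lip}.

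\begin{corollary}\label{cor:main}
\begin{enumerate}[label=\textup{(\arabic*)},itemsep=0pt]
\item If $\fconvl\subset\mathcal F\subset\fconvf$, then every continuous valuation $\mathcal F\to G$ extends uniquely to a continuous valuation on $\fconvf$.
\item Let $Z:\fconvl\to G$ be a continuous valuation and $O\ne\emptyset$ closed and convex. Then $\D(Z)$ contains every $f$ with $\cl\dom f=O$ if and only if it contains $\ell+I_O$ for every affine function $\ell$.
\end{enumerate}
\end{corollary}

In particular, whether $Z$ extends to all of $\fconv$ can be tested on restrictions of affine functions. Completeness cannot be omitted in (1), as is shown by the inclusion of $\fconvLip$ into the space of Lipschitz functions with the topology of locally uniform convergence.

We next turn to the framework of \cite{KU}. Let $\Oc\subset\A\subset\R^n$ be closed and convex with $\interior\Oc\neq\emptyset$. An \emph{$(\A,\Oc)$-cone} is a set $\Gamma\subset\fconv$ that is closed under sums and positive multiples, contains $I_\Oc$ and $\fconvl+I_\A$, and satisfies $\Oc\subset\dom f\subset\A$ for all $f\in\Gamma$. The \emph{restriction} of a valuation $Y$ on $\Gamma$ is the valuation $\varphi\mapsto Y(\varphi+I_\A)$ on $\fconvl$.

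\begin{theorem}\label{thm:cones}
Let $\Gamma$ be an $(\A,\Oc)$-cone. Restriction maps the continuous valuations $\Gamma\to G$ bijectively onto the continuous valuations $Z:\fconvl\to G$ such that
\begin{enumerate}[itemsep=0pt]
\item[\textup{(a)}] $Z(\varphi)=Z(\psi)$ whenever $\varphi=\psi$ on $\A$,
\item[\textup{(b)}] $\Gamma\subset\D(Z)$.
\end{enumerate}
If $I_{\cl\dom f}\in\Gamma$ for all $f\in\Gamma$, then it suffices to check \textup{(b)} on the functions $\ell+I_{\cl\dom f}$ with $\ell$ affine. If $\A=\Oc$, then \textup{(b)} can be replaced by the following condition, which does not depend on $\Gamma$:
\begin{enumerate}
\item[\textup{(b$'$)}] $Z(\varphi_j)\to Z(\ell)$ whenever $\ell$ is affine and $\varphi_j\to\ell$ pointwise on $\interior\Oc$.
\end{enumerate}
\end{theorem}

Finally, we sharpen the polynomial case. Let $V$ be a Hausdorff locally convex real vector space, and let $\PV_d(\Gamma,V)$ be the space of continuous valuations $\Gamma\to V$ that are polynomial of degree at most $d$. By \cite[Proposition 4.9]{KU} and its proof, the support of $Z\in\PV_d(\fconvl,V)$ is the smallest closed set such that $Z(\varphi)=Z(\psi)$ whenever $\varphi=\psi$ on a neighbourhood of it. For a continuous semi-norm $p$ on $V$, let $\pi_p$ be the projection onto the normed space $V/\ker p$, and put
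\[
S(Z)\coloneqq\bigcup_p\supp(\pi_p\circ Z).
\]
If $V$ admits a continuous norm, then $S(Z)=\supp Z$. In general $S(Z)$ is not closed.

\begin{theorem}\label{thm:poly}
Let $V$ be sequentially complete and $Z\in\PV_d(\fconvl,V)$. Then
\[
\D(Z)=\{f\in\fconv:S(Z)\subset\interior\dom f\}.
\]
If $f\notin\D(Z)$, then $Z$ is unbounded along some sequence converging to $f$. For every $(\A,\Oc)$-cone $\Gamma$, restriction is a bijection
\[
\PV_d(\Gamma,V)\to\{Z\in\PV_d(\fconvl,V):S(Z)\subset\interior\Oc\}.
\]
\end{theorem}

For spaces with a continuous norm, the bijection is \cite[Theorem 1.6]{KU}. For compactly supported $Z$, the extension to all $f$ with $\supp Z\subset\interior\dom f$ is \cite[Corollary 1.8]{KU}, where it is noted to be maximal among cones if $V$ has a continuous norm. Theorem \ref{thm:poly} needs neither hypothesis, and it shows that not even a single function can be added to the domain. The closed set $\supp Z$ does not suffice for this. If $\Oc$ is compact, the valuations $\varphi\mapsto\varphi|_{\Oc}\in C(\Oc)$ and $\varphi\mapsto\varphi|_{\interior\Oc}\in C(\interior\Oc)$ both have support $\Oc$, but only the second extends to $I_\Oc$.

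\subsection{Plan of the article}

Section \ref{sec:prelim} restates the problem in terms of limits of a valuation on convex bodies at an unbounded convex set. Section \ref{sec:caps} contains the main idea. The contribution of a distant cap to the value of a valuation does not depend on the body that the cap is cut from. We may therefore attach the cap to a different body, close to a set at which the limit is known to exist, and conclude that its contribution is small. Theorem \ref{thm:main}, Corollary \ref{cor:main} and Theorem \ref{thm:cones} are proved in Section \ref{sec:ext}, and Theorem \ref{thm:poly} in Section \ref{sec:poly}. Section \ref{sec:geom} gives versions for super-coercive functions and for unbounded convex sets.

\section{Preliminaries}\label{sec:prelim}

We use \cite{Rock,RW,Schneider} as general references. The closed unit ball is denoted by $B$, and $[A_1,\dots,A_m]$ is the convex hull of the union of the sets or points $A_1,\dots,A_m$. Neighbourhoods of $0$ in $G$ are taken to be symmetric.

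\subsection{Convex sets}

Let $\C^N$ be the space of non-empty closed convex subsets of $\R^N$ with Painlev\'e--Kuratowski convergence. Thus $C_j\to C$ if every point of $C$ is the limit of a sequence $z_j\in C_j$, and every cluster point of any sequence $z_j\in C_j$ lies in $C$. For uniformly bounded sequences this is Hausdorff convergence. If $C_j\to C$, then the following hold, see \cite[Chapter 4]{RW}.
\begin{enumerate}[label=(S\arabic*),itemsep=0pt]
\item If $A\subset C$ is compact and $\eta>0$, then $A\subset C_j+\eta B$ for large $j$.
\item If $P\in\C^N$ and $C\cap\interior P\ne\emptyset$, then $C_j\cap P\to C\cap P$.
\item If $u_j\to u$, then $h_C(u)\le\liminf_j h_{C_j}(u_j)$.
\end{enumerate}
For $D\in\C^N$ and $\rho\ge1$, put
\[
\Nb(D,\rho)\coloneqq\{M\in\K^N: D\cap\rho B\subset M+\rho^{-1}B,\ M\cap\rho B\subset D+\rho^{-1}B\}.
\]
If $M_k\in\Nb(D,k)$ for all large $k$, then clearly $M_k\to D$.

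The recession cone of $C$ is $\rec C=\{w:C+w\subset C\}$. A unit vector $w$ is a \emph{horizon direction} of a sequence of sets $(A_j)_j$ if, along a subsequence, there are $z_j\in A_j$ with $|z_j|\to\infty$ and $z_j/|z_j|\to w$.

\begin{lemma}\label{lem:horizon}
If $C_j\to C$ and $A$ is compact, then every horizon direction of $([C_j,A])_j$ lies in $\rec C$.
\end{lemma}
\begin{proof}
Since $A$ is bounded, such a direction $w$ is, along a subsequence, the limit of $\lambda_jc_j$ with $c_j\in C_j$ and $0\le\lambda_j\to0$. Given $z\in C$, choose $z_j\in C_j$ with $z_j\to z$. Then $C_j\ni(1-\lambda_j)z_j+\lambda_jc_j\to z+w$, so $z+w\in C$.
\end{proof}

\subsection{Convex functions}

Epi-convergence is the convergence of epigraphs in $\C^{n+1}$. If $\interior\dom f\neq\emptyset$, then $f_j\to f$ is equivalent to pointwise convergence on a dense set. It then implies uniform convergence on compact sets that avoid $\partial\dom f$ \cite[Theorem 7.17]{RW}.

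With $f^*$ the Fenchel--Legendre transform of $f\in\fconv$, put
\[
C_f\coloneqq\epi f^*=\{(y,t)\in\R^n\times\R:\langle y,\cdot\rangle-t\le f\}.
\]
Then $f_j\to f$ if and only if $C_{f_j}\to C_f$ \cite[Theorem 11.34]{RW}. By \cite[Theorems 12.2 and 13.3]{Rock},
\begin{equation}\label{eq:dual}
\rec C_f=\epi h_{\dom f},\qquad h_{C_f}(x,-1)=f(x),\qquad h_{C_f}(v,0)=\rho_f(v),
\end{equation}
and $h_{C_f}(x,s)=\infty$ for $s>0$. In particular, the vector $e\coloneqq(0,1)\in\R^n\times\R$ lies in $\rec C_f$, while $-e$ does not. If $f$, $g$, $f\wedge g$ and $f\vee g$ lie in $\fconv$, then
\begin{equation}\label{eq:lattice}
C_{f\wedge g}=C_f\cap C_g,\qquad C_{f\vee g}=C_f\cup C_g.
\end{equation}
Only $C_{f\vee g}\subset C_f\cup C_g$ needs an argument. Suppose that $\ell$ is affine, $f(a)\le\ell(a)-\epsilon$ and $g(b)\le\ell(b)-\epsilon$ with $\epsilon>0$. Since $f\wedge g$ is convex, the closed sets $\{f\le\ell-\epsilon\}$ and $\{g\le\ell-\epsilon\}$ cover $[a,b]$. Hence they meet, and $\ell$ is not a minorant of $f\vee g$.

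For $K\in\K^{n+1}$ write $H(K)\coloneqq h_K(\cdot,-1)$, so that $C_{H(K)}=K+\R_+e$, where $\R_+=[0,\infty)$. The family $\fconvl$ contains the affine functions. It is closed under sums, non-negative multiples, maxima and translations of the argument. For $Q\in\K^n$ it contains $\dist(\cdot,Q)=\max_{|y|\le1}(\langle y,\cdot\rangle-h_Q(y))$.

\begin{lemma}\label{lem:lift}
Let $f\in\fconv$. If $K_j\in\K^{n+1}$ and $K_j\to C_f$, then $H(K_j)\to f$. Every sequence in $\fconvl$ that converges to $f$ arises in this way.
\end{lemma}
\begin{proof}
Suppose that $k_j+t_je\to z$ along a subsequence, with $k_j\in K_j$ and $t_j\ge0$. The $t_j$ are bounded, since otherwise $-e$ would be a horizon direction of $(K_j)_j$. So $z\in C_f+\R_+e=C_f$. This shows $K_j+\R_+e\to C_f$, that is, $H(K_j)\to f$.

Conversely, let $H(L_j)\to f$. Choose $T_j$ so large that $K_j\coloneqq L_j+[0,T_je]$ and $L_j+\R_+e$ agree within $jB$. Then $H(K_j)=H(L_j)$ and $K_j\to C_f$.
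\end{proof}

In particular, the truncations $f^{(r)}\coloneqq H(C_f\cap rB)$, defined for large $r$, epi-converge to $f$ as $r\to\infty$. By \eqref{eq:dual} they also increase pointwise to $f$. Both the map $H$ and truncations of this kind are taken from \cite{K21,KU}.

\subsection{Passing to valuations on convex bodies}

A map $\mu:\K^N\to G$ is a valuation if $\mu(K\cup L)+\mu(K\cap L)=\mu(K)+\mu(L)$ whenever $K\cup L$ is convex. We set $\mu(\emptyset)=0$. If $\mu$ is continuous in the Hausdorff metric, let $\D(\mu)$ be the set of all $C\in\C^N$ such that $\mu(K_j)$ converges for every sequence of bodies $K_j\to C$. Here, as in Definition \ref{def:D}, interlacing two sequences shows that the limit does not depend on the sequence.

\begin{lemma}\label{lem:max}
Let $Z:\fconvl\to G$ be a continuous valuation. Then $\mu\coloneqq Z\circ H$ is a continuous valuation on $\K^{n+1}$, and $f\in\D(Z)$ if and only if $C_f\in\D(\mu)$. The map $\hat Z:\D(Z)\to G$ is a continuous valuation extending $Z$. Every continuous extension of $Z$ to a subset of $\fconv$ is a restriction of $\hat Z$.
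\end{lemma}
\begin{proof}
If $K\cup L$ is convex, then $h_{K\cup L}=h_K\vee h_L$ and $h_{K\cap L}=h_K\wedge h_L$. Together with Lemma \ref{lem:lift}, this gives the claims on $\mu$. The last claim, and the fact that $\hat Z$ extends $Z$, follow from the definition.

Let $f\in\D(Z)$ and let $U$ be a closed neighbourhood of $0$. By metrizability, $f$ has an open neighbourhood in which $Z$ takes values in $\hat Z(f)+U$. Taking limits, the same holds for $\hat Z$, so $\hat Z$ is continuous. If $f,g,f\wedge g,f\vee g\in\D(Z)$, then \eqref{eq:lattice} and the valuation property of $\mu$ give
\[
Z((f\vee g)^{(r)})+Z((f\wedge g)^{(r)})=Z(f^{(r)})+Z(g^{(r)})
\]
for large $r$. Letting $r\to\infty$ shows that $\hat Z$ is a valuation.
\end{proof}

\section{Caps at infinity}\label{sec:caps}

In this section $\mu:\K^N\to G$ is a continuous valuation. For $\xi\in\R^N\setminus\{0\}$ and $r\in\R$, let
\[
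X^+_{\xi,r}=\{z:\langle z,\xi\rangle\ge r\},\qquad X^-_{\xi,r}=\{z:\langle z,\xi\rangle\le r\},
\]
and define
\[
\tau_{\xi,r}(K)\coloneqq\mu(K)-\mu(K\cap X^-_{\xi,r})=\mu(K\cap X^+_{\xi,r})-\mu(K\cap X^+_{\xi,r}\cap X^-_{\xi,r}).
\]
The first expression shows that $\tau_{\xi,r}$ is a valuation. The second shows that $\tau_{\xi,r}(K)$ depends only on the \emph{cap} $K\cap X^+_{\xi,r}$. When $\xi$ and a sequence $r_j\to\infty$ are given, we write $X_j^\pm$ and $\tau_j$ for $X^\pm_{\xi,r_j}$ and $\tau_{\xi,r_j}$.

In the next lemma the bodies $L_j$ need not be close to $D$. They only have to almost contain a large part of it.

\begin{lemma}\label{lem:transplant}
Let $D\in\D(\mu)$ and let $U$ be a neighbourhood of $0$. There is $\delta>0$, with $D\cap\delta^{-1}B\ne\emptyset$, that has the following property. Let $\xi\neq0$, $r_j\to\infty$ and $L_j\in\K^N$ be such that
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
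\item $D\cap\delta^{-1}B\subset L_j+\delta B$ for large $j$,
\item every horizon direction of $(L_j\cap X_j^+)_j$ has distance at most $\delta$ from $\rec D$.
\end{enumerate}
Then $\tau_j(L_j)\in U$ for large $j$.
\end{lemma}
\begin{proof}
Since $D\in\D(\mu)$, there is $\rho\ge1$ such that $D\cap\rho B\neq\emptyset$ and
\begin{equation}\label{eq:osc}
\mu(M)-\mu(M')\in U\qquad\text{for all }M,M'\in\Nb(D,\rho).
\end{equation}
Put $\delta=1/(5\rho^2)$. Given $\xi$, $r_j$ and $L_j$ as in the statement, let
\[
A_j\coloneqq L_j\cap\big((D\cap\rho B)+\delta B\big),\qquad M_j\coloneqq[A_j,\,L_j\cap X_j^+].
\]
For large $j$, (a) gives $D\cap\rho B\subset A_j+\delta B$, and we have $A_j\subset2\rho B\subset X_j^-$. Since $L_j\cap X_j^+\subset M_j\subset L_j$, the bodies $M_j$ and $L_j$ have the same cap.

We claim that $M_j\cap\rho B\subset D+\rho^{-1}B$ for large $j$. Suppose not. Since $A_j\subset D+\delta B$, there are then, along a subsequence, points
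\[
z_j=(1-s_j)a_j+s_jb_j,\qquad a_j\in A_j,\quad b_j\in L_j\cap X_j^+,\quad s_j\in[0,1],
\]
with $|z_j|\le\rho$ and $\dist(z_j,D)>\rho^{-1}$. We have $s_j|b_j|\le3\rho$ and $|b_j|\to\infty$, so $s_j\to0$. Passing to a further subsequence, we may assume that $a_j\to a\in D+\delta B$, $s_j|b_j|\to\sigma\in[0,3\rho]$ and $b_j/|b_j|\to w$. Then $z_j\to a+\sigma w$. By (b), the distance of this point from $D+\rec D=D$ is at most $\delta+3\rho\delta<\rho^{-1}$. This contradiction proves the claim.

Thus, for large $j$, every body that contains $A_j$ and is contained in $M_j$ belongs to $\Nb(D,\rho)$. By \eqref{eq:osc},
\[
\tau_j(L_j)=\tau_j(M_j)=\mu(M_j)-\mu(M_j\cap X_j^-)\in U.\qedhere
\]
\end{proof}

To treat sets $D$ that are not contained in the limit of the given bodies, we need a dual form of locality. The effect of adding a point $q$ to a body does not depend on what lies behind the body as seen from $q$.

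\begin{lemma}\label{lem:shadow}
Let $K,M\in\K^N$, $q\in\R^N$ and $s\ge1$ satisfy $M\subset q+s(K-q)$. Then every valuation $\nu:\K^N\to G$ satisfies
\[
\nu([K,q])-\nu(K)=\nu([K,M,q])-\nu([K,M]).
\]
\end{lemma}
\begin{proof}
We show that $[K,q]$ and $[K,M]$ have union $[K,M,q]$ and intersection $K$. We may assume $q=0$. Every $x\in[K,M]\subset[K,sK]$ has the form $x=\lambda k$ with $k\in K$ and $\lambda\ge1$. So $[0,x]=[0,k]\cup[k,x]\subset[K,0]\cup[K,M]$, which gives the union. Suppose that also $x\in[K,0]$, say $x=\lambda'k'$ with $k'\in K$ and $0\le\lambda'\le1$. If $\lambda'=0$, then $x=0=k$. Otherwise $x\in[x/\lambda,x/\lambda']=[k,k']$. In both cases $x\in K$.
\end{proof}

For $C,D\in\C^N$ and $w\in\rec C\setminus\{0\}$, we write
\[
D\preceq_wC\qquad\text{if}\qquad w\in\rec D\ \text{ and }\ h_D\le h_C\text{ on }w^\perp.
\]

\begin{proposition}\label{prop:caps}
Let $C\in\C^N$, $D\in\D(\mu)$ and $\xi\neq0$. Assume that $D\preceq_wC$ for every $w\in\rec C\setminus\{0\}$ with $\langle w,\xi\rangle\ge0$. Then $\tau_{\xi,r_j}(K_j)\to0$ for all bodies $K_j\to C$ and all $r_j\to\infty$.
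\end{proposition}
\begin{proof}
Let $W$ be the set of unit vectors $w\in\rec C$ with $\langle w,\xi\rangle\ge0$. Call a sequence of bodies $(L_j)_j$ \emph{admissible} if $L_j\subset[K_j,A]$ for a fixed compact set $A$. By Lemma \ref{lem:horizon}, the horizon directions of its caps $L_j\cap X_j^+$ lie in $W\subset\rec D$. So admissible sequences satisfy condition (b) of Lemma \ref{lem:transplant}. If $W=\emptyset$, then the caps of $K_j$ are empty for large $j$ and we are done. Assume $W\neq\emptyset$.

Moving the origin shifts the $r_j$ by a constant, so we may assume $0\in\relint C$. If $u$ is orthogonal to $C$, then $u$ is orthogonal to $W$, so $h_D(\pm u)\le h_C(\pm u)=0$. Hence $D$ lies in the linear span of $C$.

Fix a neighbourhood $U$ of $0$, let $\delta$ be given by Lemma \ref{lem:transplant}, and put $M=D\cap\delta^{-1}B$. There is $s\ge1$ with $M\subset sC$. Let $\eta=\delta/(2s)$, and choose a simplex $T=[q_1,\dots,q_{N+1}]\subset\eta B$ with $0\in\interior T$. Put $K_j^0=K_j$ and $K_j^i=[K_j^{i-1},q_i]$ for $1\le i\le N+1$.

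\emph{Step 1: adding $T$.} Let $A_j=K_j\cap(s^{-1}M+\eta B)$. By (S1), $s^{-1}M\subset A_j+\eta B$ for large $j$. The bodies $M_j^i\coloneqq q_i+s(A_j-q_i)$ are uniformly bounded, and
\[
M\subset sA_j+s\eta B\subset M_j^i+2s\eta B=M_j^i+\delta B.
\]
Since $A_j\subset K_j^{i-1}$, Lemma \ref{lem:shadow} gives
\[
\tau_j(K_j^i)-\tau_j(K_j^{i-1})=\tau_j([K_j^i,M_j^i])-\tau_j([K_j^{i-1},M_j^i]).
\]
The two sequences of bodies on the right are admissible and satisfy condition (a) of Lemma \ref{lem:transplant}. Hence
\begin{equation}\label{eq:step1}
\tau_j(K_j^i)-\tau_j(K_j^{i-1})\in U+U\qquad\text{for large }j.
\end{equation}

\emph{Step 2: adding most of $M$.} Let $L_j=K_j^{N+1}=[K_j,T]$. Choose $\theta\in(0,1)$ with $M\subset\theta M+\delta B$, and put $L_j'=[L_j,\theta M]$. This sequence is admissible, so $\tau_j(L_j')\in U$ for large $j$ by Lemma \ref{lem:transplant}.

We claim that $L_j$ and $L_j'$ have the same cap for large $j$. Otherwise, along a subsequence, there are $z_j\in(L_j'\cap X_j^+)\setminus L_j$. Choose unit vectors $u_j$ with $h_{L_j}(u_j)<\langle z_j,u_j\rangle$. Since $h_{L_j'}=h_{L_j}\vee\theta h_M$ and $0\in L_j$,
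\begin{equation}\label{eq:sep}
0\le h_{L_j}(u_j)<\langle z_j,u_j\rangle\le\theta h_M(u_j).
\end{equation}
We have $|z_j|\to\infty$, and we may assume that $u_j\to u$ and $z_j/|z_j|\to w\in W$. By \eqref{eq:sep} the numbers $\langle z_j,u_j\rangle$ are bounded, so $u\in w^\perp$. By \eqref{eq:sep} and (S3),
\[
\max(h_C(u),h_T(u))\le\theta h_M(u).
\]
As $h_T(u)>0$, we get $h_M(u)>0$, and therefore $h_C(u)<h_M(u)\le h_D(u)$. This contradicts $D\preceq_wC$ and proves the claim.

It follows that $\tau_j(K_j^{N+1})\in U$ for large $j$. Together with \eqref{eq:step1}, this shows that $\tau_j(K_j)$ is a sum of $2N+3$ elements of $U$ for large $j$. Since $U$ is arbitrary, $\tau_j(K_j)\to0$.
\end{proof}

Once distant parts of the bodies can be discarded, the continuity of $\mu$ does the rest.

\begin{lemma}\label{lem:cauchy}
Let $C\in\C^N$. Suppose that for every neighbourhood $U$ of $0$ there are bodies $P(r)$, $r\in\mathbb N$, such that every bounded set lies in $P(r)$ for large $r$, and such that
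\[
\mu(K_j)-\mu(K_j\cap P(r_j))\in U\qquad\text{for large }j
\]
for all bodies $K_j\to C$ and all $r_j\to\infty$. Then $C\in\D(\mu)$.
\end{lemma}
\begin{proof}
Let $K_j\to C$ and $K_j'\to C$, and fix $U$. For each large $r$, both $K_j\cap P(r)$ and $K_j'\cap P(r)$ converge to $C\cap P(r)$ in the Hausdorff metric, by (S2). So there is $j(r)$ with
\[
\mu(K_j\cap P(r))-\mu(K'_j\cap P(r))\in U\qquad\text{for }j\ge j(r).
\]
Let $r_j\to\infty$ so slowly that $j\ge j(r_j)$ for large $j$. Then $\mu(K_j)-\mu(K_j')\in U+U+U$ for large $j$. Hence $\mu(K_j)-\mu(K_j')\to0$. Applied to pairs of subsequences of $(K_j)_j$, this shows that $(\mu(K_j))_j$ is a Cauchy sequence, so it converges.
\end{proof}

\section{Extension results}\label{sec:ext}

\subsection{Sufficiency of the boundary conditions}

\begin{lemma}\label{lem:translate}
Condition \textup{(iii)} of Theorem \ref{thm:main} holds if and only if $C_g\preceq_wC_f$ for every $w=(y,t)\in\rec C_f$ with $y\ne0$.
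\end{lemma}
\begin{proof}
We use \eqref{eq:dual} throughout. Assume (iii), and let $w=(y,t)$ with $y\neq0$ and $t\ge h_O(y)$. Since $h_{\dom g}\le h_O$, we have $w\in\rec C_g$. By homogeneity, it remains to compare $h_{C_g}$ and $h_{C_f}$ at the vectors in $w^\perp$ with last coordinate $1$, $0$ or $-1$. At $(x,1)$ both are infinite. If $(v,0)\in w^\perp$, then $v$ is parallel to the hyperplane $\{\langle\cdot,y\rangle=t+1\}$, which misses $O$, so $\rho_g(v)\le\rho_f(v)$. If $(x,-1)\in w^\perp$, then $\langle x,y\rangle\ge h_O(y)$, so $x\notin\interior O$. Then $x\in\partial O$ or $f(x)=\infty$, and in both cases $g(x)\le f(x)$.

For the converse, apply the assumption to $w_y=(y,h_O(y))$ for all $y\neq0$ with $h_O(y)<\infty$. From $w_y\in\rec C_g$ we get $h_{\dom g}\le h_O$, so $\dom g\subset O$. If $x\in\partial O$ and $y$ is an outer normal of $O$ at $x$, then $(x,-1)\in w_y^\perp$, so $g(x)\le f(x)$. A hyperplane disjoint from $O$ has a normal $y$ with $h_O(y)<\infty$. If $v$ is parallel to it, then $(v,0)\in w_y^\perp$, so $\rho_g(v)\le\rho_f(v)$.
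\end{proof}

Thus $g$ takes care of all directions in $\rec C_f$ except the vertical one. For that direction we use the continuity of $Z$ at an affine function.

\begin{proof}[Proof of Theorem \ref{thm:main}, \textup{(iii)}$\Rightarrow$\textup{(i)}]
Let $g\in\D(Z)$ and $\mu=Z\circ H$. By Lemma \ref{lem:max}, $C_g\in\D(\mu)$, and we have to show that $C_f\in\D(\mu)$. Choose an affine function $\ell\le f$. Then $C_\ell$ is a ray contained in $C_f$ with $\rec C_\ell=\R_+e$. Since $Z$ is continuous at $\ell$, we have $C_\ell\in\D(\mu)$.

Fix a neighbourhood $U$ of $0$, and let $\delta$ be given by Lemma \ref{lem:transplant} for $C_\ell$ and $U$. Put $\epsilon=\delta/\sqrt n$ and
\[
P(r)\coloneqq\{(y,t)\in\R^n\times\R:\ |y_i|\le\epsilon t+r\text{ for }1\le i\le n,\ \ t\le r^2\}.
\]
These are convex bodies, and any bounded set lies in $P(r)$ for large $r$. Let $K_j\to C_f$ and $r_j\to\infty$.

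Let $\xi$ be one of the $2n$ vectors $(\pm e_i,-\epsilon)$, where $e_1,\dots,e_n$ is the standard basis of $\R^n$. A non-zero vector $(0,t)\in\rec C_f$ has $t>0$, so its scalar product with $\xi$ is negative. By Lemma \ref{lem:translate}, Proposition \ref{prop:caps} therefore applies to $C_f$, $C_g$ and $\xi$, and it gives $\mu(K_j)-\mu(K_j\cap X^-_{\xi,r_j})\to0$. The bodies $K_j\cap X^-_{\xi,r_j}$ again converge to $C_f$, so we can make the $2n$ cuts one after the other. We find that
\[
L_j\coloneqq K_j\cap\{(y,t):|y_i|\le\epsilon t+r_j\text{ for }1\le i\le n\}
\]
satisfies $L_j\to C_f$ and $\mu(K_j)-\mu(L_j)\to0$.

It remains to cut off the caps $L_j\cap\{t\ge r_j^2\}$. Their points satisfy $|y_i|\le(\epsilon+r_j^{-1})t$. So their horizon directions $(y,t)$ satisfy $t\ge0$ and $|y|\le\sqrt n\,\epsilon=\delta$, which is condition (b) of Lemma \ref{lem:transplant} for $C_\ell$. Condition (a) follows from $C_\ell\subset C_f$ and (S1). Hence
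\[
\mu(L_j)-\mu(K_j\cap P(r_j))=\tau_{e,r_j^2}(L_j)\in U\qquad\text{for large }j.
\]
Altogether $\mu(K_j)-\mu(K_j\cap P(r_j))\in U+U$ for large $j$, and Lemma \ref{lem:cauchy} gives $C_f\in\D(\mu)$.
\end{proof}

\subsection{Necessity of the boundary conditions}

For $\xi\ne0$, let $\C_\xi$ be the family of all $E\in\C^N$ with $\rec E\cap X^+_{\xi,0}=\{0\}$. It contains $\K^N$, and the sets $E\cap X^+_{\xi,r}$ are compact for $E\in\C_\xi$.

\begin{lemma}\label{lem:examples}
Let $C,D\in\C^N$ and $w\in\rec C\setminus\{0\}$ be such that $D\preceq_wC$ fails, and let $\langle w,\xi\rangle>0$. Then there are a continuous valuation $\nu:\C_\xi\to\R$ and bodies $K_j\to C$ such that
\begin{enumerate}[label=\textup{(\arabic*)},itemsep=0pt]
\item $\nu(E_j)$ converges whenever $E_j\in\C_\xi$ and $E_j\to D$,
\item $\nu(K_j+R)$ diverges for every convex cone $R\in\C_\xi$ with $R\subset\rec C$.
\end{enumerate}
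\end{lemma}
\begin{proof}
We use the following consequence of Lemma \ref{lem:horizon}: if $E_j\to E$ and $\Lambda$ is a closed cone with $\Lambda\cap\rec E=\{0\}$, then the sets $E_j\cap\Lambda$ lie in a fixed ball for large $j$.

\emph{Case 1: $w\notin\rec D$.} Choose a closed convex cone $\Lambda\subset X^+_{\xi,0}$ with $w\in\interior\Lambda$ and $\Lambda\cap\rec D=\{0\}$, and put $\nu(E)=\vol_N(E\cap\Lambda)$. If $E_j\to E$, then the characteristic functions of the $E_j$ converge to that of $E$ outside the null set $\partial E$. Dominated convergence gives the continuity of $\nu$ and (1). The set $(C+j^{-1}B)\cap\Lambda$ has infinite volume, because for $c\in C$ it contains $c+tw+j^{-1}B$ for all large $t$. So we can choose $m_j\ge j$ such that $K_j=(C+j^{-1}B)\cap m_jB$ satisfies $\nu(K_j)\ge j$. Then $K_j\to C$ and (2) holds.

\emph{Case 2: $w\in\rec D$.} Then $h_C(u)<a<h_D(u)$ for some $u\in w^\perp$ and $a\in\R$. Let $\zeta(t)=\min(1,\max(a-t,0))$ and
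\[
\nu(E)\coloneqq\int_0^1\zeta\big(h_{E\cap X^+_{\xi,r}}(u)\big)\,dr,
\]
where the integrand is $0$ if the intersection is empty. For each $r$ the integrand is a valuation in $E$. Indeed, for bodies $K,L$ with convex union, the numbers $h_{K\cup L}(u)$, $h_{K\cap L}(u)$ are the numbers $h_K(u)$, $h_L(u)$ in some order. Let $E_j\to E$ in $\C_\xi$ and $0\le r\le1$. If $r<h_E(\xi)$, then $E_j\cap X^+_{\xi,r}\to E\cap X^+_{\xi,r}$ in the Hausdorff metric, by (S2) and uniform boundedness. If $r>h_E(\xi)$, these sets are empty for large $j$. So $\nu$ is continuous by dominated convergence.

Choose $p\in D$ with $\langle p,u\rangle>a$. After adding a positive multiple of $w$, we also have $\langle p,\xi\rangle>1$. The valuation $\nu$ vanishes on every set that contains a point satisfying these two inequalities. This proves (1).

Let $L_j=C\cap jB$ and $L_j'=[L_j,p+j^2w]$. Then $\nu(L_j'+R)=0$. For large $j$, the set $L_j+R\subset C$ meets $X^+_{\xi,1}$, so $\nu(L_j+R)\ge\zeta(h_C(u))>0$. Clearly $L_j\to C$. If a sequence of points $(1-s_j)k_j+s_j(p+j^2w)$ with $k_j\in L_j$ and $s_j\in[0,1]$ is bounded, then $s_j=O(1/j)$. The distance of these points from $C$ is at most $s_j\dist(p,C)\to0$. Hence $L_j'\to C$ as well, and interlacing the two sequences gives (2).
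\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
The implication (i)$\Rightarrow$(ii) is trivial. Suppose that (iii) fails. By Lemma \ref{lem:translate}, $C_g\preceq_wC_f$ fails for some $w\in\rec C_f$ that is linearly independent of $e$. Choose $\xi$ with $\langle e,\xi\rangle<0<\langle w,\xi\rangle$, and take $\nu$ and $K_j$ from Lemma \ref{lem:examples}. For $\varphi\in\fconvl$ we have $\rec C_\varphi=\R_+e$, so $C_\varphi\in\C_\xi$. By \eqref{eq:lattice}, $Z(\varphi)\coloneqq\nu(C_\varphi)$ is a continuous valuation on $\fconvl$, and $g\in\D(Z)$ by (1). On the other hand, $H(K_j)\to f$, while $Z(H(K_j))=\nu(K_j+\R_+e)$ diverges. So (ii) fails.
\end{proof}

\subsection{Finite functions and cones}

\begin{proof}[Proof of Corollary \ref{cor:main} and Theorem \ref{thm:Lip}]
For (1), let $Z$ be the restriction of the given valuation to $\fconvl$. Theorem \ref{thm:main} with $g=0$ shows that $\fconvf\subset\D(Z)$, and the claim follows from Lemma \ref{lem:max}.

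For (2), let $\cl\dom f=O$, choose an affine function $\ell\le f$, and put $g=\ell+I_O$. Then $\dom g=O$ and $g\le f$. Hence $C_g\subset C_f$, and $\rho_g\le\rho_f$ by \eqref{eq:dual}. By Theorem \ref{thm:main}, $g\in\D(Z)$ implies $f\in\D(Z)$. The converse is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cones}]
Let $Y:\Gamma\to G$ be a continuous valuation. The map $\varphi\mapsto\varphi+I_\A$ is continuous and commutes with $\vee$ and $\wedge$. So the restriction $Z$ of $Y$ is a continuous valuation, and it satisfies (a). If $\varphi_j\to f\in\Gamma$, then $\varphi_j+I_\A\to f$ pointwise outside $\partial\dom f$, hence in $\fconv$. So $Z(\varphi_j)\to Y(f)$. This proves (b) and $Y=\hat Z|_\Gamma$. In particular, restriction is injective.

Conversely, let $Z$ satisfy (a) and (b). Then $Y=\hat Z|_\Gamma$ is a continuous valuation. The truncations $\omega_j=(I_\A)^{(j)}$ satisfy $0\le\omega_j\le I_\A$ and increase to $I_\A$. By (a),
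\[
Y(\varphi+I_\A)=\lim_{j\to\infty}Z(\varphi+\omega_j)=Z(\varphi),
\]
so $Z$ is the restriction of $Y$.

If $I_{\cl\dom f}\in\Gamma$, then $\ell+I_{\cl\dom f}=(\ell+I_\A)+I_{\cl\dom f}\in\Gamma$. So the second assertion follows from Corollary \ref{cor:main}(2).

Now let $\A=\Oc$. If $\varphi_j\to\ell$ pointwise on $\interior\Oc$, then $\varphi_j+I_\Oc\to\ell+I_\Oc$. So every restriction satisfies (b$'$). Conversely, a sequence that epi-converges to $\ell+I_\Oc$ converges pointwise to $\ell$ on $\interior\Oc$. So (b$'$) gives $\ell+I_\Oc\in\D(Z)$ for all $\ell$, and (b) follows from Corollary \ref{cor:main}(2).
\end{proof}

\section{Characterization of $\D(Z)$ for polynomial valuations}\label{sec:poly}

We need the following theorem of Khovanski\u{\i} and Pukhlikov \cite{PK}, see also \cite[Section 2]{Alesker}. Let $\mu:\K^N\to\R$ be a continuous valuation such that $z\mapsto\mu(K+z)$ is a polynomial of degree at most $d$ for every $K$. Then $\mu(t_1K_1+\dots+t_mK_m)$ is a polynomial in $t_1,\dots,t_m\ge0$. For $\mu=Z\circ H$ with $Z\in\PV_d(\fconvl,\R)$, it follows that $Z(t_1\varphi_1+\dots+t_m\varphi_m)$ is a polynomial in $t_1,\dots,t_m\ge0$.

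The next proof uses large perturbations that epi-convergence does not detect. This idea comes from the proof of \cite[Theorem 4.6]{KU}. Here it is applied near a single function and without distributions.

\begin{proposition}\label{prop:bounded}
Let $V$ be a normed space, $Z\in\PV_d(\fconvl,V)$ and $f\in\fconv$. If $Z$ is bounded along every sequence converging to $f$, then $\supp Z$ is a compact subset of $\interior\dom f$.
\end{proposition}
\begin{proof}
Let $(Q_j)_j$ be an increasing sequence of convex bodies with union $\relint\dom f$, and fix $a\in\R^n$. We claim that for some $j$ the body $Q=Q_j+a/j$ satisfies
\begin{equation}\label{eq:invisible}
Z(\varphi+\omega)=Z(\varphi)\qquad\text{for all }\varphi,\omega\in\fconvl\text{ with }\omega\ge0\text{ and }\omega|_Q=0.
\end{equation}
Suppose not. Then for each $j$ there are functions $\varphi_j,\omega_j$ violating \eqref{eq:invisible} for $Q_j+a/j$. Choose a linear functional $\lambda_j$ of norm one with $\lambda_jZ(\varphi_j+\omega_j)\neq\lambda_jZ(\varphi_j)$. For large $j$ put $\psi_j=f^{(j)}(\cdot-a/j)$, and consider the polynomial
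\[
P_j(s,t)=\lambda_jZ\big((1-s)\psi_j+s\varphi_j+t\omega_j\big),\qquad 0\le s\le1,\quad t\ge0.
\]
Since $P_j(1,1)\ne P_j(1,0)$, the polynomial $P_j(s,\cdot)$ is non-constant for all but finitely many $s$. Choose such an $s_j$ so small that $s_j|\varphi_j-\psi_j|\le1/j$ on $jB$. Then choose $t_j\ge0$ with $|P_j(s_j,t_j)|\ge j$. The functions
\[
f_j=\psi_j+s_j(\varphi_j-\psi_j)+t_j\omega_j\in\fconvl
\]
satisfy $\|Z(f_j)\|\ge j$. If $x_j\to x$, then $\omega_j\ge0$ gives
\[
\liminf_j f_j(x_j)\ge\liminf_jf^{(j)}(x_j-a/j)\ge f(x).
\]
If $x\in\relint\dom f$, then $\omega_j(x+a/j)=0$ for large $j$, so $f_j(x+a/j)\to f(x)$. Since $\epi f$ is the closure of its part over $\relint\dom f$, it follows that $f_j\to f$. This contradicts the hypothesis and proves the claim.

Let $Q$ satisfy \eqref{eq:invisible}, and let $\varphi,\psi\in\fconvl$ agree on $Q+\epsilon B$ for some $\epsilon>0$. Put $b=\max_Q\varphi$ and $d_Q=\dist(\cdot,Q)$. Since $\varphi$ and $\psi$ are Lipschitz, there is $c>0$ such that $\varphi+cd_Q\ge b$ and $\psi+cd_Q\ge b$ outside $Q+\epsilon B$. The functions
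\[
\omega=(\psi+cd_Q-b)\vee0,\qquad\omega'=(\varphi+cd_Q-b)\vee0
\]
lie in $\fconvl$, are non-negative and vanish on $Q$. Moreover $\varphi+\omega=\psi+\omega'$. This is clear on $Q+\epsilon B$, and elsewhere both sides equal $\varphi+\psi+cd_Q-b$. By \eqref{eq:invisible}, $Z(\varphi)=Z(\psi)$. Hence $\supp Z\subset Q$.

Taking $a=0$ shows that $\supp Z$ is a compact subset of $\relint\dom f$. If $\dom f$ has empty interior, we also take a vector $a$ that is not parallel to the affine hull of $\dom f$. Then $Q_j+a/j$ misses $\dom f$, so $\supp Z=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Suppose that $S(Z)\not\subset\interior\dom f$. Proposition \ref{prop:bounded}, applied to a suitable $\pi_p\circ Z$, shows that $Z$ is unbounded along some sequence converging to $f$. In particular, $f\notin\D(Z)$.

Now let $S(Z)\subset\interior\dom f$ and $\varphi_j\to f$. We apply the truncation argument of \cite[Theorem 5.1]{KU} to one semi-norm $p$ at a time. By Proposition \ref{prop:bounded} for the zero function, $\supp(\pi_p\circ Z)$ is compact. Let $Q\subset\interior\dom f$ be a compact neighbourhood of it. The $\varphi_j$ converge uniformly near $Q$, so their values and subgradients on $Q$ are uniformly bounded. Thus there is $r$ such that $rB$ contains all points
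\[
(y,\langle x,y\rangle-\varphi_j(x))\in C_{\varphi_j},\qquad x\in Q,\quad y\in\partial\varphi_j(x),
\]
and such that $\interior(rB)$ meets $C_f$. Then $\varphi_j^{(r)}=\varphi_j$ on $Q$. By (S2), $C_{\varphi_j}\cap rB\to C_f\cap rB$ in the Hausdorff metric, so
\[
\pi_pZ(\varphi_j)=\pi_pZ(\varphi_j^{(r)})\to\pi_pZ(f^{(r)}).
\]
Hence $(Z(\varphi_j))_j$ is a Cauchy sequence for every $p$, and $f\in\D(Z)$.

For the last assertion we use Theorem \ref{thm:cones}. The restriction $Z$ of $Y\in\PV_d(\Gamma,V)$ is polynomial of degree at most $d$, and $I_\Oc\in\D(Z)$ gives $S(Z)\subset\interior\Oc$. Conversely, let $S(Z)\subset\interior\Oc$. Then (b) holds by the first part. Condition (a) holds because $\A$ is a neighbourhood of every $\supp(\pi_p\circ Z)$. Finally, $\ell\mapsto\hat Z(f+\ell)=\lim_jZ(f^{(j)}+\ell)$ is a pointwise limit of polynomials of degree at most $d$, so by interpolation it is such a polynomial. Thus $\hat Z|_\Gamma\in\PV_d(\Gamma,V)$.
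\end{proof}

\begin{remark}
If $\supp Z$ is a compact subset of $\interior\dom f$, then $r$ can be chosen independently of $p$, and $Z(\varphi_j)\to Z(f^{(r)})$ without any completeness assumption. So the proof also covers the incomplete spaces allowed in \cite[Theorem 1.6]{KU}.
\end{remark}

\section{Geometric formulation of the results}\label{sec:geom}

The Fenchel--Legendre transform is a homeomorphism of $\fconv$, and by \eqref{eq:lattice} it takes valuations to valuations. It maps the super-coercive functions, those with $f(x)/|x|\to\infty$ as $|x|\to\infty$, onto $\fconvf$. It maps the functions with compact domain onto a family between $\fconvl$ and $\fconvf$. Corollary \ref{cor:main}(1) therefore has the following dual form.

\begin{corollary}
Every continuous $G$-valued valuation on the functions in $\fconv$ with compact domain extends uniquely to a continuous valuation on the super-coercive functions in $\fconv$.
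\end{corollary}

Section \ref{sec:caps} does not use that the sets involved are epigraphs. As in Lemma \ref{lem:max}, a continuous valuation $\mu$ on $\K^N$ extends to a continuous valuation on $\D(\mu)$, and to no larger subset of $\C^N$. We obtain a counterpart of Theorem \ref{thm:main} for unbounded convex sets.

\begin{theorem}\label{thm:sets}
For $C,D\in\C^N$ the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item For every $G$ and every continuous valuation $\mu:\K^N\to G$, if $D\in\D(\mu)$, then $C\in\D(\mu)$.
\item The same holds for every continuous valuation $\mu:\K^N\to\R$.
\item We have $\rec C\subset\rec D$, and $h_D\le h_C$ on $w^\perp$ for every $w\in\rec C\setminus\{0\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (iii) and let $D\in\D(\mu)$. Then Proposition \ref{prop:caps} applies to every $\xi$. Using it in turn for the $2N$ facet normals of the cube $P(r)=[-r,r]^N$, we get $\mu(K_j)-\mu(K_j\cap P(r_j))\to0$ whenever $K_j\to C$ and $r_j\to\infty$. Lemma \ref{lem:cauchy} gives (i), which implies (ii). If (iii) fails, then Lemma \ref{lem:examples} with $\xi=w$ and $R=\{0\}$ shows that (ii) fails.
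\end{proof}

In particular, let $R$ be a closed convex cone. A continuous valuation on convex bodies extends to all closed convex sets with recession cone $R$ as soon as it extends to the translates of $R$.

\end{document}
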